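# On the Number of Uncoded Groupwise Keys Needed for Information Theoretic Secure Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure aggregation, a server learns the sum of the inputs of $K$ users and nothing else, although some users drop out and others collude with it. Uncoded groupwise keys are independent keys, each known to one group of users. Existing capacity results provide a key for every group of a prescribed size. This paper allows any family of groups and asks how many keys a user must hold. Suppose that a fraction $\gamma$ of the users collude and a fraction $\delta$ drop out. We show that a first-round rate of exactly $1$ requires exponentially many keys per user, and we find the exponent. For a rate of $1+\epsilon$, the minimum number of keys per user is

$$K\epsilon^{-\alpha},\qquad \alpha=\frac{\ln\delta}{\ln\big(\delta/(1-\gamma)\big)},$$

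up to a factor $O(\ln(1/\epsilon))$. If the colluders and dropouts are chosen obliviously and a failure probability of order $\eta\le 1/K$ is allowed, the factor $K$ becomes $\min\{K,\ln(1/\eta)\}$. The converse holds for all key patterns and all codes. For fixed $\epsilon$, the second-round rate of the matching scheme vanishes as $K$ grows. We also show that $O(K)$ keys per user bring both rates arbitrarily close to the optimum for unrestricted keys. Finally, for an arbitrary key pattern, we characterize feasibility and, without collusion, the optimal first-round rate.

## I. Introduction

Federated learning trains a model from updates computed by many users. Secure aggregation [1] lets the server add these updates without seeing any of them. The users share keys offline and later upload masked updates. A second round of messages lets the server remove the masks when some users have dropped out.

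Zhao and Sun [2] gave an information theoretic model with $K$ users, at least $U$ survivors and at most $T$ colluders. For arbitrarily correlated keys, the optimal rates of the two rounds are $R_1=1$ and $R_2=1/(U-T)$; see also [3]. Such keys must be coded and distributed.

Wan, Yao, Sun, Ji and Caire [4] instead used independent keys, each shared by $S$ users, since these can be produced by ordinary key agreement. For $T=0$ and $S>K-U$, they attained the optimal rates with only $O(K^2)$ keys. The capacity region for $T=0$ and every $S$ was found in [5], by a scheme that uses all $\binom KS$ keys. Collusion was treated in [6] for a range of group sizes above $K-U$. Feasibility for arbitrary key patterns is known when there are no dropouts [7]. For recent work on key distribution and on dropouts, see [8], [9].

These results leave open whether uncoded keys scale. Each key costs a key agreement, and $\binom KS$ agreements are impractical unless $S$ is very small. Under computational security, $O(\log K)$ pairwise keys per user suffice against an oblivious adversary [10]. To our knowledge, no tradeoff between the number of keys and the rates was known under information theoretic security.

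### A. Main Contributions

We let the family of key groups be arbitrary.

- We determine, up to logarithmic factors in $1/\epsilon$, the number of keys needed for $R_1\le1+\epsilon$ (Theorem 1). One scheme matches the converse in the number of keys, their total length and the group size. Against an oblivious adversary it needs only $O(\log K)$ keys per user.
- We determine, up to a factor $K^3$ and for all $(K,U,T)$, the number of keys needed for the exactly optimal rates (Theorem 2). It is exponential when $T$ and $K-U$ are linear in $K$. The small key count of [4] therefore does not survive collusion.
- We show that any fixed relaxation of the two optimal rates reduces the count to $O(K)$ per user (Theorem 3).
- For every key pattern, we characterize feasibility and bound $R_1$ by a linear program (Theorem 4). The bound is tight for every pattern when $T=0$, and for every graph of pairwise keys.

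Several tools come from earlier work. Summing shares of the masks is the method of [2], [3]. Sending key-only symbols in the first round, and the chain-rule argument in Lemma 1, come from [5]; see also [11]. Multiplying a replicated key by a polynomial that vanishes outside its group is due to Cramer, Damgård and Ishai [12]. Benhamouda et al. [13] related the number of such keys to covering designs, and Theorem 2 is the analogue of their bounds for secure aggregation. Random committees and their combination with an outer code go back to [14], [15], and chains of groups appear in [16].

### B. Paper Organization

Section II gives the model and Section III the results. Section IV presents the scheme, and Section V concludes. The converse bounds, the security proof and the proof of Theorem 4 are in the Appendices.

### C. Notation Convention

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Calligraphic letters denote sets. A variable indexed by a set denotes the corresponding tuple. Entropies are in base $q$, the field size.

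## II. System Model

Let $0\le T<U<K$ and $D=K-U$. User $k\in[K]$ holds an input $W_k$, uniform on $\mathbb F_q^L$. The designer chooses $L$.

A *key pattern* is a family $\mathcal E$ of nonempty subsets of $[K]$, called groups. The members of $\mathcal V\in\mathcal E$ share a key $Z_{\mathcal V}$ of any length. All keys and inputs are mutually independent. A group of size one represents private randomness.

Let $Z_k$ be the collection of keys held by user $k$. A group, or its key, is *hidden from* $\mathcal T\subseteq[K]$ if the group is disjoint from $\mathcal T$. Let $\mathcal E_k(\mathcal T)$ be the family of groups that contain $k$ and are hidden from $\mathcal T$.

*First round.* User $k$ sends $X_k$, a function of $(W_k,Z_k)$ with at most $R_1L$ symbols. The server hears from a set $\mathcal U_1$.

*Second round.* The server announces $\mathcal U_1$. Each $k\in\mathcal U_1$ sends $Y_k^{\mathcal U_1}$, a function of $(W_k,Z_k,\mathcal U_1)$ with at most $R_2L$ symbols. The server hears from a set $\mathcal U_2\subseteq\mathcal U_1$.

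*Decoding and security.* With $\Sigma=\sum_{k\in\mathcal U_1}W_k$ and a coalition $\mathcal T$, we require

$$H\big(\Sigma\mid X_{\mathcal U_1},Y^{\mathcal U_1}_{\mathcal U_2}\big)=0,\tag{1}$$

$$I\big(W_{[K]};X_{[K]},Y^{\mathcal U_1}_{\mathcal U_1}\mid \Sigma,(W_j,Z_j)_{j\in\mathcal T}\big)=0.\tag{2}$$

*Robustness.* Let $\mathfrak T$ be a family of $T$-subsets of $[K]$ and $\mathfrak D$ a family of $D$-subsets. We impose (1) and (2) whenever $\mathcal T$ lies in a member of $\mathfrak T$ and $[K]\setminus\mathcal U_2$ lies in a member of $\mathfrak D$. A scheme is *$\eta$-robust* if each family contains at least a fraction $1-\eta$ of the subsets of its size.

The case $\eta=0$ is the model of [2], [4]–[6], and it is meant whenever $\eta$ is not mentioned. The case $\eta>0$ describes an oblivious adversary, as in [10]. Fix the colluders and dropouts, and then relabel the users by a public random permutation. With probability at least $1-2\eta$, the scheme is exactly correct and perfectly secure.

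*Objective.* We seek the least number of keys per user, over all patterns and schemes, that supports given rates. For $\eta=0$, every scheme satisfies $R_1\ge1$ and $R_2\ge1/(U-T)$ [2].

## III. Main Results

In Theorems 1 and 3, we fix $\gamma,\delta>0$ with $\gamma+\delta<1$, and $K$ is such that $T=\gamma K$ and $D=\delta K$ are integers. Define

$$\rho=\frac{\delta}{1-\gamma}<1,\qquad \alpha=\frac{\ln\delta}{\ln\rho}>1,\qquad\text{so that}\quad \rho^{\alpha}=\delta,\quad\rho^{\alpha-1}=1-\gamma.\tag{3}$$

**Theorem 1.** *There are positive constants $c,C,\epsilon_0,K_0$, depending only on $(\gamma,\delta)$, with the following property. Let $K\ge K_0$, $0\le\eta\le1/K$ and $\kappa=\min\{K,\ln(1/\eta)\}$. Let $0<\epsilon\le\epsilon_0$ satisfy $\ln(1/\epsilon)\le c\min\{\kappa,\sqrt K\}$.*

*(a) In every $\eta$-robust scheme with $R_1\le1+\epsilon$, every user holds at least*

$$c\,\kappa\,\epsilon^{-\alpha}/\ln(1/\epsilon)$$

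*keys. Their total entropy is at least $c\,\epsilon^{1-\alpha}L$, and one of them is shared by at least $\log_{1/\rho}(1/\epsilon)-C$ users.*

*(b) There is an $\eta$-robust scheme with*

$$R_1\le1+\epsilon,\qquad R_2\le C\left(\frac{\epsilon}{\kappa}+\frac{\epsilon^{1-\alpha}\ln(1/\epsilon)}{K}\right),$$

*in which every user holds at most*

$$C\,\kappa\,\epsilon^{-\alpha}\ln(1/\epsilon)$$

*keys. Their total length is at most $C\epsilon^{1-\alpha}\ln(1/\epsilon)L$, and each is shared by at most $\log_{1/\rho}(1/\epsilon)+C$ users.*

Part (a) is proved in Appendix A and part (b) in Section IV-A. For fixed $\epsilon$, the total upload $R_1+R_2$ is at most $1+\epsilon+o(1)$ as $K\to\infty$. The optimal number of keys per user is then $\Theta(K)$ for $\eta=0$, and $\Theta(\log K)$ for $\eta=1/K$.

The exponent has a simple explanation. Consider keys that a user shares with $s$ others. A fraction $(1-\gamma)^s$ of them are hidden from the coalition, and a fraction $\delta^s$ are lost with the dropouts. The overhead is the ratio $\rho^s$, which forces $\rho^s\approx\epsilon$. For these fractions to hold with the required reliability, about $\kappa\delta^{-s}=\kappa\epsilon^{-\alpha}$ keys are needed.

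The next theorem treats $\epsilon=0$.

**Theorem 2.** *For any $0\le T<U<K$, let $\Lambda=\binom{K-1}{T}\big/\binom{U-1}{T}$. If a pattern supports first-round rates arbitrarily close to $1$, then every user holds at least $\Lambda$ keys. Conversely, some pattern with at most $K^3\Lambda$ keys in total supports $(R_1,R_2)=(1,1/(U-T))$.*

For $T=\gamma K$ and $D=\delta K$, with $h$ the binary entropy function,

$$\log_2\Lambda=K\Big[h(\gamma)-(1-\delta)\,h\Big(\frac{\gamma}{1-\delta}\Big)\Big]+O(\log K).$$

For example, let $\gamma=\delta=1/3$. Exact optimality needs about $2^{0.25K}$ keys per user, whereas $R_1\le1+\epsilon$ needs about $K\epsilon^{-1.585}$.

The second-round rate can also be brought close to its optimum.

**Theorem 3.** *For every $\zeta\in(0,1]$ there are $c,C>0$, depending only on $(\gamma,\delta,\zeta)$, with the following property. If $0<\epsilon\le1$ and $\ln(2/\epsilon)\le cK$, there is a scheme with*

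$$R_1\le1+\epsilon,\qquad R_2\le\frac{1+\zeta}{U-T}.$$

*Every user holds at most $K(2/\epsilon)^C$ keys, each shared by at most $C\ln(2/\epsilon)$ users.*

Taking $\epsilon=\zeta/K$ shows that polynomially many keys bring the overhead $R_1+R_2-1$ within a factor $1+2\zeta$ of the optimum for unrestricted keys.

Our last result concerns a given pattern. Call $\mathcal E$ *connected* if, whenever $|\mathcal U_1|\ge U$, $|\mathcal T|\le T$ and $\mathcal U_1\setminus\mathcal T$ is split into two nonempty parts, some group hidden from $\mathcal T$ meets both parts. For $|\mathcal T|=T$ and $k\notin\mathcal T$, let

$$\lambda_k(\mathcal T)=\min\Big\{\sum_{\mathcal V\in\mathcal E_k(\mathcal T)}x_{\mathcal V}\;:\;x\ge0,\ \sum_{\mathcal V\in\mathcal E_k(\mathcal T):\,\mathcal V\not\subseteq\mathcal D}x_{\mathcal V}\ge1\ \text{ for all $D$-sets }\mathcal D\ni k\Big\}.$$

Let $\lambda=\max_{k,\mathcal T}\lambda_k(\mathcal T)$, and let $R_1^\star$ be the infimum of $R_1$ when $R_2$ is unrestricted.

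**Theorem 4.** *A scheme exists for $\mathcal E$ if and only if $\mathcal E$ is connected. In that case $R_1^\star\ge\lambda$, with equality in each of the following cases.*

1. *$T=0$.*
2. *All groups are pairs. Then $\lambda=(d-T)/(d-T-D+1)$, where $d$ is the minimum degree of the graph $\mathcal E$.*
3. *$\lambda=1$. This holds exactly when every $\mathcal E_k(\mathcal T)$ contains a group with more than $D$ members.*

When $\mathcal E$ consists of all $S$-sets, case 1 gives the first-round capacity of [5]. The proof is in Appendix C.

## IV. Proofs of Achievability: New Secure Aggregation Scheme

All users deposit their masks with common committees. A user also sends a few parity symbols of its keys, which replace the committees that are later lost. We begin with an example.

**Example 1** ($(K,U,T)=(6,3,1)$, $q=3$, $L=1$). Take the committees $\{1,2\},\{3,4\},\{5,6\}$. User $k$ shares a symbol $Z_{k,i}$ with committee $i$ and sends

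$$X_k=\big(W_k+Z_{k,2}+2Z_{k,3},\ \ Z_{k,1}+Z_{k,2}+Z_{k,3}\big).$$

In the second round, the members of committee $i$ send $M_i=\sum_{k\in\mathcal U_1}Z_{k,i}$. Any three survivors supply two of $M_1,M_2,M_3$. The first round gives $M_1+M_2+M_3$, so the server obtains all three and decodes. A colluder knows only one of the three symbols of another user $k$, and the other two make $X_k$ uniform. $\square$

We now give the general construction. We work over a large extension $\mathbb F$ of $\mathbb F_q$, which preserves addition. Each input consists of $\ell$ symbols of $\mathbb F$. Fix distinct $a_1,\dots,a_K\in\mathbb F$.

*Committees.* There are $G$ *panels*. Each is a list of $N$ *committees*, which are $b$-subsets of $[K]$. Every user sits on at most $t$ committees in total. The users are also partitioned into classes $\mathcal C_1,\dots,\mathcal C_G$. User $k\in\mathcal C_i$ is *attached* to the panels in $I(k)=\{i,i+1\}\cap[G]$.

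Fix $u\in[b]$. Let $\mathbb M_i$ be the space of tuples $(f_{\mathcal B})$ of polynomials of degree less than $u$, one for each committee $\mathcal B$ of panel $i$. For $\mathcal S\subseteq[K]$, let $\mathbb M_i(\mathcal S)$ be the subspace on which $f_{\mathcal B}(a_j)=0$ for all $\mathcal B$ and all $j\in\mathcal B\cap\mathcal S$. Its dimension is

$$d_i(\mathcal S)=\sum_{\mathcal B}\big(u-|\mathcal B\cap\mathcal S|\big)^+.$$

*Keys.* Consider a user $k$, a panel $i\in I(k)$, a committee $\mathcal B$ of that panel, and a set $\mathcal V\subseteq\mathcal B$ with $|\mathcal V|=b-u+1$. Place a fresh uniform symbol $Z_{k,i,\mathcal B,\mathcal V}$ in the key of the group $\mathcal V\cup\{k\}$. User $k$ forms $M_{k,i}\in\mathbb M_i$, whose $\mathcal B$-component is

$$\sum_{\mathcal V}Z_{k,i,\mathcal B,\mathcal V}\prod_{j\in\mathcal B\setminus\mathcal V}(x-a_j).$$

We use only two properties of these keys.

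- **(K1)** Every $j\in\mathcal B$ can evaluate this component at $a_j$. Indeed, the terms with $j\notin\mathcal V$ vanish there.
- **(K2)** If $k\notin\mathcal T$ and $|\mathcal T|\le T$, any element of $\mathbb M_i(\mathcal T)$ can be added to $M_{k,i}$ by translating symbols $Z_{k,i,\mathcal B,\mathcal V}$ hidden from $\mathcal T$.

To prove (K2), we may assume $|\mathcal B\cap\mathcal T|<u$. Choose a $u$-set $\mathcal J$ with $\mathcal B\cap\mathcal T\subseteq\mathcal J\subseteq\mathcal B$. The sets $\mathcal V=(\mathcal B\setminus\mathcal J)\cup\{j\}$, for $j\in\mathcal J\setminus\mathcal T$, avoid $\mathcal T$. Their polynomials are multiples of the Lagrange polynomials on $\mathcal J$. They therefore span the polynomials of degree less than $u$ that vanish on $\mathcal B\cap\mathcal T$.

*Design constraints.* Suppose that an integer $r\ge0$ satisfies, for all $i\in[G]$, $\mathcal T\in\mathfrak T$ and $\mathcal D\in\mathfrak D$,

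$$d_i(\mathcal T)\ge\ell+r,\qquad d_i([K]\setminus\mathcal D)\le r,\qquad \mathcal C_i\not\subseteq\mathcal T\cup\mathcal D.\tag{4}$$

Choose linear maps $P_i:\mathbb M_i\to\mathbb F^\ell$ and $Q_i:\mathbb M_i\to\mathbb F^r$ such that:

- $(P_i,Q_i)$ maps every $\mathbb M_i(\mathcal T)$ onto $\mathbb F^{\ell+r}$;
- $Q_i$ is injective on every $\mathbb M_i([K]\setminus\mathcal D)$.

By (4), each condition holds off the zero set of a nonzero minor in the entries of these maps. There are finitely many conditions, so all can be met when $\mathbb F$ is large.

*First round.* User $k$ sends

$$X_k=\Big(W_k+\sum_{i\in I(k)}P_iM_{k,i},\ \ (Q_iM_{k,i})_{i\in I(k)}\Big).$$

*Second round.* Let $M_i=\sum_{k\in\mathcal U_1:\,i\in I(k)}M_{k,i}$. For each committee $\mathcal B$ on which user $j$ sits, $j$ sends the value at $a_j$ of the $\mathcal B$-component of the corresponding $M_i$. This is possible by (K1).

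*Decoding.* The second round determines $M_i$ modulo $\mathbb M_i(\mathcal U_2)$. This subspace lies in $\mathbb M_i([K]\setminus\mathcal D)$ for some $\mathcal D\in\mathfrak D$. The first round gives $Q_iM_i$, so $M_i$ is determined. The server subtracts $\sum_iP_iM_i$ from the sum of the first components of $X_{\mathcal U_1}$ and obtains $\Sigma$.

Security is proved in Appendix B. Thus (4) yields a scheme with

$$R_1\le1+\min\{G,2\}\,\frac r\ell,\qquad R_2\le\frac t\ell.\tag{5}$$

It remains to choose the committees. We use the following standard bounds.

*Random blocks.* Draw $t$ independent uniform permutations of $[K]$, and cut each into $J=\lfloor K/b\rfloor$ disjoint blocks of size $b$. Fix $\mathcal S\subseteq[K]$, a threshold, and $N$ block positions. Let $\Xi$ count those blocks $\mathcal B$ for which $|\mathcal B\cap\mathcal S|$ is at least the threshold, or alternatively at most the threshold. The indicators being counted are negatively associated [17], so the Chernoff bounds apply [18]:

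$$\begin{aligned}\Pr(\Xi<Np/2)&\le e^{-Np/8}&&\text{if each has mean at least }p,\\ \Pr(\Xi>2Np)&\le e^{-Np/3}&&\text{if each has mean at most }p.\end{aligned}\tag{6}$$

*Hoeffding's bound* [19]. Let $|\mathcal A|=n$ and $|\mathcal S|=\mu K$, with one set fixed and the other uniform among sets of its size. Then

$$\Pr\big(|\mathcal A\cap\mathcal S|\ge(\mu+\xi)n\big)\le e^{-2\xi^2n}.\tag{7}$$

### A. Case $u=1$: Proof of Theorem 1(b)

Let $b$ be the least integer with $\rho^b\le\epsilon/32$, and put

$$p_T=\tfrac12(1-\gamma)^b,\qquad p_D=\delta^b,\qquad N=\lceil18\kappa/p_D\rceil.$$

Then $p_D\le\epsilon p_T/16$. By (3), $1/p_D=O(\epsilon^{-\alpha})$ and $1/p_T=O(\epsilon^{1-\alpha})$.

For small $c$ we have $b^2\le(K-T)/2$. A random block then avoids a given $T$-set with probability at least

$$(1-\gamma)^b\Big(1-\frac b{K-T}\Big)^b\ge p_T.$$

It lies inside a given $D$-set with probability at most $p_D$.

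Take $t=\lceil N/J\rceil$ and $G=\max\{1,\lfloor J/N\rfloor\}$. Use the first $GN$ random blocks as committees, $N$ per panel. Fix classes whose sizes differ by at most one. Each class has at least $N$ users when $G>1$.

Put $\xi=(1-\gamma-\delta)/2$, and define bad sets as follows.

- A $T$-set $\mathcal T$ is *bad* if, for some $i$, either $d_i(\mathcal T)<Np_T/2$ or $|\mathcal T\cap\mathcal C_i|\ge(\gamma+\xi)|\mathcal C_i|$.
- A $D$-set $\mathcal D$ is *bad* if, for some $i$, either $d_i([K]\setminus\mathcal D)>2Np_D$ or $|\mathcal D\cap\mathcal C_i|\ge(\delta+\xi)|\mathcal C_i|$.

Since $u=1$, the quantity $d_i(\mathcal S)$ counts the committees that avoid $\mathcal S$. Take the two sets uniformly at random. For each $i$, the two events involving $d_i$ have probability at most $e^{-6\kappa}$ by (6). The two events involving $\mathcal C_i$ are impossible if $G=1$. Otherwise, by (7), they have probability at most $e^{-2\xi^2N}$, which is at most $e^{-6\kappa}$ for small $\epsilon_0$.

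We have $G\le K\le e^\kappa$. Hence some choice of permutations makes the two fractions of bad sets sum to at most $4e^{-5\kappa}<e^{-\kappa}$. If $\kappa=\ln(1/\eta)$, this is less than $\eta$. If $\kappa=K$, it is less than $2^{-K}$, so no set is bad.

Let $\mathfrak T$ and $\mathfrak D$ consist of the sets that are not bad. Then (4) holds with

$$r=\lfloor2Np_D\rfloor\le\epsilon Np_T/8,\qquad \ell=\lceil Np_T/2\rceil-r\ge Np_T/4.$$

By (5), $R_1\le1+\epsilon$ and

$$R_2\le\frac4{Np_T}+\frac4{Jp_T}=O\Big(\frac\epsilon\kappa+\frac{b\,\epsilon^{1-\alpha}}K\Big).$$

We now count key symbols, using $J\ge K/(2b)$. A user holds at most $2N$ symbols for its own mask. As a committee member, it holds one symbol per committee for each user attached to that panel.

- If $N>J$, this is at most $tK\le2NK/J\le4Nb$ symbols.
- If $N\le J$, then $t=1$ and $G\ge J/(2N)$, so it is at most $2\lceil K/G\rceil\le8Nb$ symbols.

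Each user therefore holds at most $10Nb=O(\kappa\epsilon^{-\alpha}b)$ symbols, and at most that many keys. Their total length is at most $10NbL/\ell=O(b\,\epsilon^{1-\alpha}L)$. Every group has at most $b+1$ members. $\blacksquare$

### B. Case $b=K$: Achievability in Theorem 2

Take $G=N=t=1$, the single committee $[K]$, and $u=U$. Then (4) holds with $\ell=U-T$ and $r=0$, and (5) gives the optimal rates. We discard most of the keys while preserving (K1) and (K2).

Let $\mathfrak A$ be a family of $D$-sets such that, for every $k$ and every $T$-set $\mathcal T\not\ni k$, some $\mathcal A\in\mathfrak A$ contains $k$ and avoids $\mathcal T$. For user $k$, keep only the symbols with $\mathcal V=\mathcal A\cup\{j\}$, where $k\in\mathcal A\in\mathfrak A$ and $j\notin\mathcal A$. Property (K1) is unaffected. The proof of (K2) applies with $\mathcal J=[K]\setminus\mathcal A$.

A random $D$-set serves a given pair $(k,\mathcal T)$ with probability

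$$p=\binom{K-1-T}{D-1}\Big/\binom KD=\frac{UD}{K(U-T)\Lambda}.$$

There are at most $K2^{K-1}<e^K$ pairs, so $\lceil K/p\rceil$ random sets serve all of them with positive probability. The number of groups is at most $U\lceil K/p\rceil\le K^3\Lambda$. $\blacksquare$

### C. Case $1<u<b$: Proof of Theorem 3

Let $\beta=1-\gamma-\delta$, so that $U-T=\beta K$, and let $\xi=\zeta\beta/10$. Let $b$ be the least integer such that $b\ge1/\xi$ and $p:=e^{-2\xi^2b}\le\xi\epsilon$. Then $b=O(\ln(2/\epsilon))$, and $b\le\xi K$ for small $c$. Put

$$u=\lfloor(1-\delta-\xi)b\rfloor,\qquad t=\lceil3K/(pJ)\rceil,\qquad N=tJ,\qquad G=1,$$

and use all $N$ random blocks as committees.

Fix a $D$-set. By (7), a committee has fewer than $u$ members outside it with probability at most $p$. Since $2^Ke^{-Np/3}<1$, (6) gives a choice of permutations for which every $D$-set leaves at most $2Np$ such committees.

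Every user sits on at most $t$ committees, so $d_1(\mathcal T)\ge Nu-tT$ for every $T$-set. Thus (4) holds with $r=\lfloor2Npu\rfloor$ and $\ell=Nu-tT-r$. Moreover,

$$\ell\ge tK\big[(1-\xi)(1-\delta-2\xi)(1-2\xi)-\gamma\big]\ge tK(\beta-5\xi)\ge\frac{tK\beta}{1+\zeta}.$$

Now (5) gives $R_2\le(1+\zeta)/(U-T)$. Since $r\le2ptK$, it also gives $R_1\le1+4p/\beta\le1+\epsilon$.

A user holds at most $2^b(N+tK)\le2^{b+1}tK$ symbols, and $t\le7b/p\le7be^b$. This is at most $K(2/\epsilon)^C$ for large $C$. Every group has at most $b+1$ members. $\blacksquare$

## V. Conclusions

When constant fractions of the users collude and drop out, uncoded keys attain the optimal rates only at exponential cost. An overhead $\epsilon$ reduces the cost to $\kappa\epsilon^{-\alpha}$ keys per user, up to logarithmic factors, and no pattern or code improves this law.

Some questions remain open. The two key counts in Theorem 1 differ by a factor of order $\ln^2(1/\epsilon)$. We do not know whether the exponent in Theorem 3 can be lowered to $\alpha$. Theorem 4 does not optimize $R_2$, and it gives only a lower bound on $R_1$ for general patterns with collusion.

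## Appendix A: Converse Proofs

**Lemma 1.** *For any scheme, any $\mathcal T\in\mathfrak T$ and any $k\notin\mathcal T$, there are weights $0\le x_{\mathcal V}\le H(Z_{\mathcal V})/L$, indexed by $\mathcal V\in\mathcal E_k(\mathcal T)$, such that*

$$\sum_{\mathcal V}x_{\mathcal V}\le R_1,\qquad \sum_{\mathcal V\not\subseteq\mathcal D}x_{\mathcal V}\ge1\quad\text{for all }\mathcal D\in\mathfrak D\text{ containing }k.$$

*Proof.* Let $\Omega$ be the keys of user $k$ that are known to $\mathcal T$. Take $\mathcal U_1=[K]$. Since $K-T\ge2$, the input $W_k$ is independent of $(\Sigma,(W_j,Z_j)_{j\in\mathcal T})$. Then (2) gives

$$H(W_k\mid X_k,\Omega)=L.\tag{8}$$

Fix $\mathcal D\in\mathfrak D$ containing $k$, and let $\mathcal F=\{\mathcal V\in\mathcal E_k(\mathcal T):\mathcal V\not\subseteq\mathcal D\}$. Apply (1) with $\mathcal U_2=[K]\setminus\mathcal D$ and $\mathcal U_1=\mathcal U_2\cup\{k\}$. It shows that $W_k$ is a function of $X_k$ and $(W_j,Z_j)_{j\in\mathcal U_2}$. The other inputs, and the keys not held by $k$, are independent of $(W_k,Z_k)$ and can be removed. Hence

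$$H(W_k\mid X_k,\Omega,Z_{\mathcal F})=0.\tag{9}$$

Order $\mathcal E_k(\mathcal T)$, write $Z_{<\mathcal V}$ for the keys preceding $Z_{\mathcal V}$, and set

$$Lx_{\mathcal V}=I(X_k;Z_{\mathcal V}\mid W_k,\Omega,Z_{<\mathcal V})=H(Z_{\mathcal V})-H(Z_{\mathcal V}\mid X_k,W_k,\Omega,Z_{<\mathcal V}).$$

By the chain rule, $L\sum x_{\mathcal V}\le H(X_k)\le R_1L$. Removing the keys outside $\mathcal F$ from $Z_{<\mathcal V}$ can only increase the last conditional entropy. Therefore

$$L\sum_{\mathcal V\in\mathcal F}x_{\mathcal V}\ge I(Z_{\mathcal F};X_k,W_k,\Omega)\ge I(Z_{\mathcal F};W_k\mid X_k,\Omega)=L,$$

by (8) and (9). $\square$

When $R_1\le1+\epsilon$, Lemma 1 implies

$$\sum_{\mathcal V\subseteq\mathcal D}x_{\mathcal V}\le\epsilon\quad\text{for all }\mathcal D\in\mathfrak D\text{ containing }k.\tag{10}$$

### Converse in Theorem 2

Fix $k$ and a $T$-set $\mathcal T\not\ni k$. Suppose every group in $\mathcal E_k(\mathcal T)$ has at most $D$ members. By (10), each has weight at most $\epsilon$, so $1\le|\mathcal E|\epsilon$. This fails for small $\epsilon$.

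So every $T$-set not containing $k$ avoids some group of user $k$ that has at least $D$ other members. One such group is avoided by at most $\binom{U-1}T$ of these $\binom{K-1}T$ sets. Hence user $k$ holds at least $\Lambda$ keys. $\blacksquare$

### Proof of Theorem 1(a)

Fix $k$, let $n$ be its number of keys, and write $v(\mathcal V)=|\mathcal V|-1$. We take $c$ and $\epsilon_0$ small and $K_0$ large. In particular, $\kappa\ge\ln K$ is large.

*Step 1: Good coalitions.* Draw $(\mathcal T,\mathcal D)$ uniformly among disjoint pairs with $|\mathcal T|=T$, $|\mathcal D|=D$ and $k\in\mathcal D$. Then

$$\Pr(\mathcal T\notin\mathfrak T)\le\frac{\eta}{1-\gamma}\le\frac14,\qquad\Pr(\mathcal D\notin\mathfrak D)\le\frac\eta\delta.$$

Call $\mathcal T$ *good* if $\mathcal T\in\mathfrak T$ and $\Pr(\mathcal D\notin\mathfrak D\mid\mathcal T)\le\eta':=4\eta/\delta$. By Markov's inequality, $\mathcal T$ is good with probability at least $1/2$. Since $\eta\le e^{-\kappa}$, we have $\eta'<e^{-\kappa/2}$ and $\eta'\le\epsilon/2$.

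A group $\mathcal V\ni k$ is hidden from $\mathcal T$ with probability at most $(1-\gamma)^{v(\mathcal V)}$. Given $\mathcal T$, any $v<D$ users outside $\mathcal T\cup\{k\}$ all lie in $\mathcal D$ with probability

$$\theta_v=\prod_{i=1}^v\frac{D-i}{K-T-i}\ge\rho^v\Big(1-\frac vD\Big)^v.\tag{11}$$

*Step 2: Small groups carry at most half a unit of weight.* Let $s$ be the largest integer with $\rho^s\ge8\epsilon$. Then $s^2\le D/2$, and (11) gives $\theta_v\ge\rho^v/2\ge4\epsilon$ for $v\le s$.

Fix a good $\mathcal T$ and its weights from Lemma 1, which sum to a number in $[1,2]$. By (10), the expected weight inside $\mathcal D$ is at most $\epsilon+2\eta'\le2\epsilon$. So the groups with $v\le s$ have total weight at most $1/2$, and

$$\sum_{\mathcal V\in\mathcal E_k(\mathcal T):\,v(\mathcal V)>s}x_{\mathcal V}\ge\frac12.\tag{12}$$

This proves the claim on the group size. By (3) and the choice of $s$,

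$$(1-\gamma)^{s+1}<(8\epsilon)^{\alpha-1}.\tag{13}$$

Now use $x_{\mathcal V}\le H(Z_{\mathcal V})/L$ in (12) and average over $\mathcal T$. This gives $(8\epsilon)^{\alpha-1}H(Z_k)\ge L/4$, which is the claim on the entropy.

*Step 3: The weight must be spread out.* Choose $c_1>0$ with $c_1\le\delta/2$ and $(\rho/2)^{c_1}\ge e^{-1/2}$, and let $m=\lfloor c_1\kappa\rfloor$. By (11), $\theta_m\ge(\rho/2)^m>\eta'$.

Thus, for good $\mathcal T$, any $m$ or fewer users outside $\mathcal T\cup\{k\}$ lie together with $k$ in some member of $\mathfrak D$. By (10), any subfamily of $\mathcal E_k(\mathcal T)$ with $\sum v(\mathcal V)\le m$ has weight at most $\epsilon$.

Suppose also that no group in $\mathcal E_k(\mathcal T)$ has $v>m/2$. Pack the groups with $v>s$ into bins, closing a bin as soon as its sum of $v$ exceeds $m/2$. Each bin has sum at most $m$, and hence weight at most $\epsilon$. By (12), there are at least $1/(2\epsilon)$ bins, and all but one are closed. Therefore

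$$\sum_{\mathcal V\in\mathcal E_k(\mathcal T):\,v(\mathcal V)>s}v(\mathcal V)\ge\Big(\frac1{2\epsilon}-1\Big)\frac m2\ge\frac m{8\epsilon}.\tag{14}$$

*Step 4: Averaging.* The probability that some group of user $k$ with $v>m/2$ is hidden is at most $n(1-\gamma)^{m/2}$.

If this bound is at least $1/4$, then $n\ge\frac14(1-\gamma)^{-m/2}$. Since $\epsilon^{-\alpha}\le e^{\alpha c\kappa}$, this exceeds $\kappa\epsilon^{-\alpha}$ for small $c$ and large $\kappa$, and we are done.

Otherwise (14) holds with probability at least $1/4$. Taking expectations and using (13),

$$\frac m{32\epsilon}\le n\max_{v>s}v(1-\gamma)^v\le n\Big(s+1+\frac1\gamma\Big)(8\epsilon)^{\alpha-1}.$$

Since $s=O(\ln(1/\epsilon))$ and $m=\Theta(\kappa)$, we conclude that $n\ge c\kappa\epsilon^{-\alpha}/\ln(1/\epsilon)$. $\blacksquare$

## Appendix B: Proof of the Security Constraint for the Proposed Scheme

Let $w,w'$ be input tuples that agree on $\mathcal T$ and have the same sum over $\mathcal U_1$. It suffices to find a translation of the key symbols hidden from $\mathcal T$ under which $w'$ produces the same messages as $w$ did originally. The keys are uniform, so the joint law of the messages and the coalition's keys is then the same for $w$ and $w'$. This implies (2).

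Put $e_k=w_k-w'_k$. By (4), each class $\mathcal C_i$ contains a user $k_i\in\mathcal U_1\setminus\mathcal T$. Let $E_i$ be the sum of $e_k$ over $k\in(\mathcal C_1\cup\dots\cup\mathcal C_i)\cap\mathcal U_1$, so that $E_0=E_G=0$. Define vectors $\phi_{k,i}\in\mathbb F^\ell$ as follows.

- For the user $k_i$, set $\phi_{k_i,i}=e_{k_i}-E_i$ and, if $i<G$, set $\phi_{k_i,i+1}=E_i$.
- For every other $k\in\mathcal C_i$, set $\phi_{k,i}=e_k$ and, if $i<G$, set $\phi_{k,i+1}=0$.

These vectors vanish for $k\in\mathcal T$, and they satisfy

$$\sum_{i\in I(k)}\phi_{k,i}=e_k\quad\text{for all }k,\qquad \sum_{k\in\mathcal U_1:\,i\in I(k)}\phi_{k,i}=0\quad\text{for all }i.\tag{15}$$

Since $\mathcal T$ lies in a member of $\mathfrak T$, the map $(P_i,Q_i)$ sends $\mathbb M_i(\mathcal T)$ onto $\mathbb F^{\ell+r}$. So there is a linear map $\psi_i:\mathbb F^\ell\to\mathbb M_i(\mathcal T)$ with $P_i\psi_i=\mathrm{id}$ and $Q_i\psi_i=0$.

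For every $k\notin\mathcal T$ and $i\in I(k)$, use (K2) to add $\psi_i(\phi_{k,i})$ to $M_{k,i}$. These changes involve disjoint sets of key symbols. By the first identity in (15), every $X_k$ keeps its original value. By the second, so does every $M_i$, and hence every second-round message. $\blacksquare$

## Appendix C: Proof of Theorem 4

*Necessity.* Suppose $\mathcal U_1\setminus\mathcal T$ splits into nonempty parts $\mathcal A,\mathcal A'$ that share no key hidden from $\mathcal T$. Condition on the coalition's inputs and keys. The inputs and messages of $\mathcal A$ are then independent of those of $\mathcal A'$.

Take $\mathcal U_2=\mathcal U_1$. By (1), the messages of $\mathcal A$, together with the messages and inputs of $\mathcal A'$, determine $\sum_{k\in\mathcal A}W_k$. By independence, the messages of $\mathcal A$ alone determine it. But this partial sum is uniform and independent of $\Sigma$, which contradicts (2).

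The bound $R_1^\star\ge\lambda$ is Lemma 1.

*Reduction to one user.* Let $\mathcal E$ be connected. Suppose each user $k$ has a linear first-round code, using key symbols reserved for $k$, with two properties.

- **(a)** If $k\notin\mathcal T$ and $|\mathcal T|\le T$, any change of $W_k$ can be cancelled in $X_k$ by translating reserved symbols hidden from $\mathcal T$.
- **(b)** For every $U$-set $\mathcal U$, the input $W_k$ is a linear function of $X_k$ and the reserved symbols known to $\mathcal U$.

Repeat these codes to reach a common input length. By (b), for each $U$-set $\mathcal U\subseteq\mathcal U_1$, we can write $\Sigma$ as a linear function of $X_{\mathcal U_1}$ plus $\sum_{j\in\mathcal U}F_{\mathcal U,j}$. Here $F_{\mathcal U,j}\in\mathbb F_q^L$ is linear in the keys of user $j$.

For each such $\mathcal U$, each group $\mathcal V$ and each pair $i<j$ in $\mathcal V\cap\mathcal U$, reserve a fresh pad of $L$ symbols in $Z_{\mathcal V}$. User $i$ adds it to $F_{\mathcal U,i}$, and user $j$ subtracts it from $F_{\mathcal U,j}$. Each user sends all its padded vectors. The server decodes from any $\mathcal U\subseteq\mathcal U_2$.

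For security, take $w,w'$ as in Appendix B, and use (a) to keep all $X_k$ fixed. For each $\mathcal U$, the resulting changes in $F_{\mathcal U,j}$ vanish for $j\in\mathcal T$ and sum to zero. By connectivity, the pairs carrying pads hidden from $\mathcal T$ contain a spanning tree of $\mathcal U\setminus\mathcal T$. Translating those pads cancels the changes, so (2) holds.

*Sufficiency.* For each $T$-set $\mathcal T\not\ni k$ and each $\mathcal V\in\mathcal E_k(\mathcal T)$, reserve a vector $Z_{\mathcal V,\mathcal T}$ of $L$ symbols in $Z_{\mathcal V}$. The family $\mathcal E_k(\mathcal T)$ is nonempty by connectivity; fix a member $\mathcal V_{\mathcal T}$. User $k$ sends $W_k+\sum_{\mathcal T}Z_{\mathcal V_{\mathcal T},\mathcal T}$ and all differences $Z_{\mathcal V,\mathcal T}-Z_{\mathcal V_{\mathcal T},\mathcal T}$.

Translating all vectors indexed by one $\mathcal T$ by the same amount proves (a). Property (b) is immediate if $k\in\mathcal U$. If $k\notin\mathcal U$, connectivity of $(\mathcal U\cup\{k\})\setminus\mathcal T$ shows that some group in each $\mathcal E_k(\mathcal T)$ meets $\mathcal U$. This again gives (b).

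*Equality cases.* Give the groups containing $k$ nonnegative integer weights $y_{\mathcal V}$, and let

$$n_1=\min_{|\mathcal T|=T,\ k\notin\mathcal T}\ \sum_{\mathcal V\in\mathcal E_k(\mathcal T)}y_{\mathcal V},\qquad n_0=\max_{|\mathcal D|=D,\ k\in\mathcal D}\ \sum_{\mathcal V\subseteq\mathcal D}y_{\mathcal V}.$$

Suppose $n_1>n_0$. Over a large extension field $\mathbb F$, take $W_k\in\mathbb F^{n_1-n_0}$, reserve $Z_{\mathcal V,k}\in\mathbb F^{y_{\mathcal V}}$, and send

$$X_k=AW_k+\sum_{\mathcal V\ni k}B_{\mathcal V}Z_{\mathcal V,k}\in\mathbb F^{n_1}.$$

Choose the matrices so that any $n_1$ of their columns are independent. The columns hidden from any coalition span $\mathbb F^{n_1}$, which gives (a). At most $n_0$ columns are unknown to any $U$-set, which gives (b). The rate is $n_1/(n_1-n_0)$.

1. For $T=0$, scale an optimal rational solution of the program $\lambda_k(\emptyset)$ to integers. The rate is at most $\lambda_k(\emptyset)$.

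2. For a graph, let $k$ have degree $d_k$. Connectivity forces $d_k\ge T+D$. Unit weights give $n_1=d_k-T$ and $n_0=D-1$, so the rate is $(d_k-T)/(d_k-T-D+1)$. Conversely, let $\mathcal T$ consist of $T$ neighbors of $k$. Average the constraints of $\lambda_k(\mathcal T)$ over all choices of $D-1$ remaining neighbors for $\mathcal D\setminus\{k\}$. This bounds $\lambda_k(\mathcal T)$ below by the same value. The value is largest at the minimum degree.

3. A feasible $x$ of total weight $1$ must vanish on every group with at most $D$ members. Conversely, unit weight on one larger group is feasible. This proves the criterion for $\lambda=1$. When it holds, put $y_{\mathcal V}=1$ on the groups with more than $D$ members, and $0$ on the others. Then $n_1\ge1$ and $n_0=0$, so the rate is $1$. $\blacksquare$

## References

[1] K. Bonawitz et al., "Practical secure aggregation for privacy-preserving machine learning," in *Proc. ACM CCS*, 2017.

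[2] Y. Zhao and H. Sun, "Information theoretic secure aggregation with user dropouts," arXiv:2101.07750.

[3] J. So et al., "LightSecAgg: A lightweight and versatile design for secure aggregation in federated learning," arXiv:2109.14236.

[4] K. Wan, X. Yao, H. Sun, M. Ji, and G. Caire, "On the information theoretic secure aggregation with uncoded groupwise keys," arXiv:2204.11364.

[5] K. Wan, H. Sun, M. Ji, T. Mi, and G. Caire, "The capacity region of information theoretic secure aggregation with uncoded groupwise keys," arXiv:2310.09889.

[6] Z. Zhang, J. Liu, K. Wan, H. Sun, M. Ji, and G. Caire, "On secure aggregation with uncoded groupwise keys against user dropouts and user collusion," *IEEE Trans. Inf. Theory*, 2025.

[7] Y. Zhao and H. Sun, "Secure summation: Capacity region, groupwise key, and feasibility," *IEEE Trans. Inf. Theory*, 2024.

[8] L. Yi, J. Zhu, K. Wan, and X. Tang, "The capacity of information-theoretic secure aggregation in federated learning," arXiv:2606.07277.

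[9] J. Zhu, K. Wan, and G. Caire, "Fundamental limits of information-theoretic secure aggregation with user dropouts in federated learning," arXiv:2610.25743.

[10] J. H. Bell, K. A. Bonawitz, A. Gascón, T. Lepoint, and M. Raykova, "Secure single-server aggregation with (poly)logarithmic overhead," in *Proc. ACM CCS*, 2020.

[11] H. Sun, "Secure groupcast with shared keys," arXiv:2003.11995.

[12] R. Cramer, I. Damgård, and Y. Ishai, "Share conversion, pseudorandom secret-sharing and applications to secure computation," in *Proc. TCC*, 2005.

[13] F. Benhamouda, E. Boyle, N. Gilboa, S. Halevi, Y. Ishai, and A. Nof, "Generalized pseudorandom secret sharing and efficient straggler-resilient secure computation," in *Proc. TCC*, 2021.

[14] G. Bracha, "An $O(\log n)$ expected rounds randomized Byzantine generals protocol," *J. ACM*, 1987.

[15] N. Alon, J. Edmonds, and M. Luby, "Linear time erasure codes with nearly optimal recovery," in *Proc. IEEE FOCS*, 1995.

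[16] J. So, B. Güler, and A. S. Avestimehr, "Turbo-Aggregate: Breaking the quadratic aggregation barrier in secure federated learning," *IEEE J. Sel. Areas Inf. Theory*, 2021.

[17] K. Joag-Dev and F. Proschan, "Negative association of random variables with applications," *Ann. Statist.*, 1983.

[18] D. Dubhashi and D. Ranjan, "Balls and bins: A study in negative dependence," *Random Struct. Algorithms*, 1998.

[19] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, 1963.
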